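\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\newcommand{\XX}{\mathbf X}
\newcommand{\EE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[3D MHD equations with Forchheimer damping]
{Non-uniqueness of finite-energy solutions for the three-dimensional MHD equations with arbitrary Forchheimer damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong enough Forchheimer damping makes weak solutions of the three-dimensional Navier--Stokes equations unique. In this paper we show that no such damping does so for an electrically conducting fluid. For every damping exponent and coefficient we construct two solutions of the viscous and resistive MHD equations with the same initial data and the same forces. Both satisfy the energy equality and have bounded velocity, and the forces are continuous in time with values in $L^2$. The fluid starts from rest, and the initial magnetic field lies in $L^p$ for all $p<3$. This range is optimal when the damping is at least quartic. The proof uses a finite-rank nudging estimate, uniform in the diffusion, to show that a force-free field is a robust amplifier of perturbations. Infinitely many amplifiers are then coupled through the pressure.
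\end{abstract}
\maketitle

\section{Introduction}

Flows of conducting fluids through porous media occur in metallurgy and in geophysics. At high speed the resistance of the medium is no longer given by Darcy's linear law, and it is usual to describe it by Forchheimer's superlinear drag. The medium slows the fluid, but it exerts no comparable action on the magnetic field. We therefore consider the following magnetohydrodynamic (MHD) system in $\R^3$:
\begin{equation}\label{sys}
\left\lbrace\begin{array}{l}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p+a|u|^{2\alpha}u=(b\cdot\nabla)b+f,\\[3pt]
\partial_tb-\eta\Delta b=\curl(u\times b)+g,\\[3pt]
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field and $p$ the total pressure. The constants $\nu,\eta,\alpha$ are positive and $a\ge0$. The terms $f$ and $g$ are a body force and the curl of an applied electromotive force. The choice $a=0$ gives the classical MHD equations.

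\vskip6pt\noindent
Without a magnetic field, \eqref{sys} is the Brinkman--Forchheimer-extended Darcy model. For $a>0$ its weak solutions are unique, for all $L^2$ data, once $\alpha$ is large enough. See Markowich, Titi and Trabelsi \cite{MTT} for $\alpha\ge\frac32$ and forces in $L^\infty_tL^2_x$, and Kalantarov and Zelik \cite{KZ} for $\alpha>1$. MHD systems with damping in both equations were studied by Ye \cite{Ye} and Schenke \cite{Sch}. With damping in the momentum equation only, Titi and Trabelsi \cite{TT} proved global well-posedness of strong periodic solutions for $\alpha\ge\frac32$. In this range the energy estimate places $u$ in the Serrin class $L^5_{t,x}$, and by He and Xin \cite{HX} and Zhou \cite{Zhou} the velocity alone governs the regularity of MHD flows. One would therefore expect strong damping to give uniqueness of all finite-energy solutions of \eqref{sys} as well. We prove that it does not.

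\vskip6pt\noindent
The known examples of non-uniqueness do not reach this question. Following the scenario of Jia and \v Sver\'ak \cite{JS}, Albritton, Bru\'e and Colombo \cite{ABC} constructed distinct Leray solutions of the Navier--Stokes equations, with a force whose $L^2$ norm is of order $t^{-3/4}$. Hou, Wang and Yang \cite{HWY} gave a computer-assisted construction without force. These solve \eqref{sys} with $a=0$ and $b=0$. They rely on velocities of size $t^{-1/2}$, and the uniqueness results above exclude purely hydrodynamic examples when $a>0$ and $\alpha>1$. The solutions of the MHD equations obtained by convex integration in \cite{LZZ} are not in the energy class.

\vskip6pt\noindent
We now fix the notation. Let $\mathcal V$ be the space of smooth, compactly supported, divergence-free fields, and let $\HH$ and $\mathbf V$ be its closures in $L^2$ and $H^1$. We write $\PP$ for the Leray projector, $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. A \emph{weak solution} on $[0,T]$ is a distributional solution with
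\[
u,b\in C([0,T];\HH_{\rm weak})\cap L^2(0,T;\mathbf V),\qquad a|u|^{2\alpha+2}\in L^1((0,T)\times\R^3).
\]
We begin with a positive result. It follows from standard arguments, and we include it to locate the threshold.

\begin{thm}\label{thmU}
Let $a>0$, $\alpha\ge\frac32$, $f,g\in L^2(0,T;\HH)$, $u_0\in\HH$ and $b_0\in\HH\cap L^3$. Then \eqref{sys} has at most one weak solution on $[0,T]$.
\end{thm}

\noindent Our main result shows that the exponent $3$ cannot be lowered, whatever the damping.

\begin{thm}\label{thmN}
Let $\nu,\eta,\alpha>0$ and $a\ge0$. There exist $T>0$, forces $f,g\in C([0,T];\HH)$ with $f(0)=g(0)=0$, and a compactly supported field
\[
b_0\in\HH\cap\bigcap_{1\le p<3}L^p(\R^3),
\]
such that \eqref{sys} has two distinct weak solutions with initial data $(0,b_0)$. Each of them satisfies
\[
u,b\in C([0,T];\HH),\qquad u\in L^\infty((0,T)\times\R^3),\qquad b\in L^\infty_{\rm loc}((0,T];L^\infty),
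\]
and, for all $t\in[0,T]$, the energy equality
\begin{multline*}
\|u(t)\|_2^2+\|b(t)\|_2^2+2\int_0^t\big(\nu\|\nabla u\|_2^2+\eta\|\nabla b\|_2^2+a\|u\|_{2\alpha+2}^{2\alpha+2}\big)\,ds\\
=\|b_0\|_2^2+2\int_0^t\big(\langle f,u\rangle+\langle g,b\rangle\big)\,ds.
\end{multline*}
\end{thm}

\noindent Thus, for $a>0$ and $\alpha\ge\frac32$, uniqueness holds for all $b_0\in\HH\cap L^p$ and all forces in $L^\infty(0,T;\HH)$ if and only if $p\ge3$. The forces are in the class used in \cite{MTT}. In contrast to \cite{ABC}, they are too regular to cause non-uniqueness by themselves. For $a=0$, the theorem shows that a Serrin condition on the velocity, even imposed on both solutions, does not imply uniqueness for the MHD equations.

\begin{remark}
The forces $f$ and $g$ in our construction are not zero, and we do not decide the unforced case. They cancel, however, in the equation for the difference of two solutions. Hence, for every $\alpha$, uniqueness for $L^2$ data cannot follow from that equation and the energy bounds alone. We make no claim about regular data when $\alpha<\frac32$.
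\end{remark}

\noindent The main tool has an analogue in continuous data assimilation. In the algorithm of Azouani, Olson and Titi \cite{AOT}, applied to the Forchheimer model in \cite{MTT}, one adds to the equation a finite-rank feedback $-\mu\cI$, which absorbs the destabilizing terms in the energy estimate for a difference of solutions. We add a similar term to the linearization about a field with $\curl B=B$, for which the estimate turns out to hold with no help from the diffusion. All rapid growth is then determined by finitely many observations, and so it survives singular perturbations.

To state this, let $\XX=\HH\times\HH$. For $w=(v,h)\in\XX$ and a divergence-free field $Y$, put
\[
\cA w=(\nu\Delta v,\eta\Delta h),\qquad
\cM_Yw=\big(\PP\,\nabla\cdot(Y\otimes h+h\otimes Y),\ \curl(v\times Y)\big).
\]
For a linear operator $\cR$, let $[\cR]$ be the least constant such that, for $w\in\XX\cap H^1$,
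\[
\|\cR w\|_2\le[\cR]\|w\|_{H^1},\quad \|\cR w\|_{H^{-1}}\le[\cR]\|w\|_2,\quad |\langle\cR w,w\rangle|\le[\cR]\|w\|_2^2 .
\]
Integration by parts gives
\begin{equation}\label{Mbound}
[\cM_Y]\le C\|Y\|_{W^{1,\infty}},\qquad |\langle\cM_Yw,w\rangle|\le C\|\nabla Y\|_\infty\|w\|_2^2 .
\end{equation}

\begin{thm}\label{thmA}
There exist a smooth field $B$ with
\begin{equation}\label{Bel}
\curl B=B,\qquad |\nabla^kB(x)|\le C_k(1+|x|)^{-1}\quad(k\ge0),
\end{equation}
and a bounded finite-rank projection $\Pi$ on $\XX$, with the following properties.
\begin{itemize}
\item[(i)] The range of $\Pi$ contains no nonzero pair $(v,0)$, and $\Pi(0,h)\ne0$ for some $h\in\HH$.
\item[(ii)] For each $\kappa\in(0,\frac12]$ there are $\tau_0,\varrho>0$ and $\Lambda>1$ such that the following holds. Let $\epsilon(\tau)$ and $\cR(\tau)$ be continuous, with $0<\epsilon\le\varrho$ and $[\cR]\le\varrho$. Then the solution operator $S$ over $[0,\tau_0]$ of
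\begin{equation}\label{pert}
\partial_\tau w=\cM_Bw+\epsilon(\tau)\cA w+\cR(\tau)w
\end{equation}
satisfies
\begin{align}
\|(1-\Pi)Sw\|_2&\le\kappa\Lambda\|w\|_2&&\text{for all }w\in\XX,\label{cone1}\\
\|Sw\|_2&\ge2\Lambda\|w\|_2&&\text{if }\|\Pi w\|_2\ge\kappa\|w\|_2 .\label{cone2}
\end{align}
\end{itemize}
\end{thm}

\noindent The field $b_0$ of Theorem \ref{thmN} is a sum of rescaled and truncated copies of $B$ with disjoint supports. The $n$-th copy amplifies a perturbation by $e^{cn^3}$ before it decays. Two weak magnetic pulses then pass the perturbation to the next larger copy, at a cost of only $e^{Cn^2}$. In this way a perturbation can arrive from infinitely small scales. This picture goes back to Lorenz \cite{Lor}. Transfer along a lacunary sequence of scales was used by Coiculescu and Palasek \cite{CP} for Navier--Stokes data of infinite energy, and layered constructions with a regular force by C\'ordoba and Mart\'{\i}nez-Zoroa \cite{CM} for blow-up. The separation of a compact part of the linearized operator, in order to add a small viscosity, also appears in \cite{ABC}.

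\section{Proof of Theorem \ref{thmU}}

\subsection{Integrability of the magnetic field}
Let $(u,b)$ be a weak solution. By interpolation, $u,b\in L^{10/3}_{t,x}$. Since $2\alpha+2\ge5$, the damping gives $u\in L^5_{t,x}$. The induction equation reads $b=b^\flat+\mathcal Kb$, where
\[
b^\flat=e^{\eta t\Delta}b_0+\int_0^te^{\eta(t-s)\Delta}g\,ds,\qquad
\mathcal Kb=\int_0^te^{\eta(t-s)\Delta}\curl(u\times b)\,ds .
\]
The $L^2$, $L^3$ and $H^1$ energy estimates for the heat equation give $b^\flat\in L^{10/3}_{t,x}\cap L^5_{t,x}$. By the parabolic Hardy--Littlewood--Sobolev inequality, convolution with the gradient of the heat kernel maps $L^2_{t,x}$ to $L^{10/3}_{t,x}$ and $L^{5/2}_{t,x}$ to $L^5_{t,x}$. Hence $\mathcal K$ has norm at most $C\|u\|_{L^5_{t,x}}$ on both $L^{10/3}_{t,x}$ and $L^5_{t,x}$. Splitting $[0,T]$ into intervals on which this norm is small, we find that the Volterra operator $1-\mathcal K$ is invertible on $L^{10/3}_{t,x}$ and on $L^{10/3}_{t,x}\cap L^5_{t,x}$. Therefore $b\in L^5_{t,x}$.

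\subsection{Uniqueness of solutions}
Let $w$ be the difference of two weak solutions $(u_i,b_i)$, and let $\Xi=\sum_i(|u_i|+|b_i|)\in L^5_{t,x}$. All quadratic fluxes are in $L^2_{t,x}$, and the damping terms are in the dual of $L^{2\alpha+2}_{t,x}$. Mollification in space therefore justifies the energy identity for $w$. The damping is monotone, so
\begin{align*}
\frac12\frac d{dt}\|w\|_2^2+\min\{\nu,\eta\}\|\nabla w\|_2^2
&\le C\int\Xi\,|w||\nabla w|\,dx\\
&\le C\|\Xi\|_5\|w\|_2^{2/5}\|\nabla w\|_2^{8/5}.
\end{align*}
Young's inequality gives $\frac d{dt}\|w\|_2^2\le C\|\Xi\|_5^5\|w\|_2^2$, and Gronwall's inequality gives $w=0$.\qed

\section{Proof of Theorem \ref{thmA}}

\subsection{An unstable force-free field}
For a real or complex field $\psi$, let
\[
\cW(\psi)=\int\big(|\curl\psi|^2-\operatorname{Re}\,\overline\psi\cdot\curl\psi\big)\,dx .
\]
When $\curl B=B$, the form $\xi\mapsto\cW(\xi\times B)$ is that of the energy principle \cite{BFKK}.

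\begin{lem}\label{neg}
There exist a real field $B$ satisfying \eqref{Bel} and $\xi\in\mathcal V$ such that $\cW(\xi\times B)<0$.
\end{lem}

\begin{proof}
We start from the Lundquist field, whose kink instability was found by Voslamber and Callebaut \cite{VC}. We need a divergence-free, compactly supported displacement, so we give the argument. In cylindrical coordinates $(r,\vartheta,z)$, and in terms of Bessel functions, let
\[
B^0=J_1(r)e_\vartheta+J_0(r)e_z .
\]
Then $\curl B^0=B^0$ and $B^0$ never vanishes. Say that a function or field is of type $k$ if its cylindrical components are functions of $r$ times $e^{i(\vartheta+kz)}$. For such fields we take $\cW$ over one period in $z$. A function $\varphi$ of type $k$ satisfies
\[
B^0\cdot\nabla\varphi=iF_k\varphi,\qquad F_k(r)=J_1(r)/r+kJ_0(r).
\]

Let $k>0$ be small, $\gamma=\sqrt{1-k^2}$ and $\varphi=J_1(\gamma r)e^{i(\vartheta+kz)}$. Since $-\Delta\varphi=\varphi$, the field $Q=\curl(\varphi e_z)+\curl\curl(\varphi e_z)$ satisfies $\curl Q=Q$. Moreover $Q_z=\gamma^2\varphi$ and
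\[
Q_r=\frac ir\big((1-k)J_1(\gamma r)+k\gamma rJ_0(\gamma r)\big)e^{i(\vartheta+kz)} .
\]
Let $j$ be the first positive zero of $J_1$. The function $J_1(r)/(rJ_0(r))$ vanishes at $j$ with derivative $1/j$, so it has a local inverse $X$ with $X(0)=X'(0)=j$. For small $k$, $F_k$ is positive on $[0,X(-k))$, while $Q_r$ vanishes at
\[
r_0=\gamma^{-1}X\Big(-\frac k{1-k}\Big)=X(-k)-\frac j2k^2+O(k^3)<X(-k).
\]

Fix such a $k$ and put $\psi_0=\big(Q-(ik)^{-1}\nabla Q_z\big)\mathbf 1_{\{r<r_0\}}$. Its $z$-component is zero. For $r<r_0$ its $\vartheta$-component is $iQ_r/k$, which vanishes at $r_0$. Hence $\curl\psi_0=Q\mathbf 1_{\{r<r_0\}}$. This field is divergence free, so both terms of $\cW(\psi_0)$ equal $\int_{r<r_0}|Q|^2$. It follows that $\psi_0(\ell\,\cdot)$ has $\cW<0$ for $0<\ell<1$. Taking $\ell$ close to $1$ and mollifying with a radial kernel, we obtain a smooth field $\psi_1$ of type $k'=\ell k$, with $\cW(\psi_1)<0$, supported in a closed cylinder on which $F_{k'}>0$. Define
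\[
\psi_2=\psi_1-\nabla\frac{\psi_1\cdot B^0}{iF_{k'}},\qquad
\xi_0=\frac{B^0\times\psi_2}{|B^0|^2},\qquad
\xi_1=\xi_0-\frac{\nabla\cdot\xi_0}{iF_{k'}}B^0 .
\]
Then $\psi_2\cdot B^0=0$, $\xi_1\times B^0=\psi_2$, $\nabla\cdot\xi_1=0$ and $\cW(\psi_2)=\cW(\psi_1)<0$.

We have $\xi_1=\curl\zeta$ with $\zeta=(ik')^{-1}\xi_1\times e_z$. Multiply $\zeta$ by a cutoff in $z$ that equals one on $m$ periods and has a fixed profile at the two ends, and take the curl. For the resulting field $\xi_2$ we get $\cW(\xi_2\times B^0)=m\,\cW(\psi_2)+O(1)$, the left side being taken over $\R^3$. For large $m$, the real or the imaginary part $\xi$ of $\xi_2$ satisfies $\cW(\xi\times B^0)<0$.

Finally, $B^0$ is the Fourier transform of a vector measure on the equator of the unit sphere. Let $B$ be the average of the rotated fields $OB^0(O^{-1}\cdot)$ against a smooth probability density on $SO(3)$ concentrated near the identity. Then $\curl B=B$, and $B$ is close to $B^0$ in $C^1$ on the support of $\xi$, so $\cW(\xi\times B)<0$. Also, $B$ is the Fourier transform of a smooth density on the sphere, and stationary phase gives \eqref{Bel}. (Compare \cite{EP} for approximation by Beltrami fields with this decay.)
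\end{proof}

We fix this $B$ and write $L=\cM_B$. This operator is a skew-symmetric transport operator plus terms of order zero, with smooth bounded coefficients. By the usual energy estimates, $L$ and $L^*$ generate groups on $\XX\cap H^k$ for all $k\ge0$. Since $\curl B=B$,
\begin{equation}\label{Lform}
L(v,h)=\big(\PP[(\curl h-h)\times B],\ \curl(v\times B)\big).
\end{equation}

Exponential growth follows by a convexity argument, as in \cite{LMP}. Let $(v,h)=e^{\tau L}(\xi,0)$, so that $\partial_\tau v(0)=0$. By \eqref{Lform},
\[
\langle\partial_\tau^2v,\tilde v\rangle=-\langle(\curl\curl-\curl)(v\times B),\tilde v\times B\rangle\qquad(\tilde v\in\HH).
\]
Hence $\|\partial_\tau v\|_2^2+\cW(v\times B)$ is a negative constant $-c$. The function $I=\|v\|_2^2$ satisfies $I'(0)=0$ and $I''=4\|\partial_\tau v\|_2^2+2c$. Thus $I>0$ and $(\log I)''\ge2c/I>0$, so $I$ grows exponentially. The spectral radius of $e^L$ is therefore $e^{\gamma_0}$ with $\gamma_0>0$.

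\subsection{The nudging estimate}
On $\XX$ we use the inner product
\[
\langle w,\tilde w\rangle_*=\langle v,\tilde v\rangle+\langle h-\curl(1-\Delta)^{-1}h,\tilde h\rangle .
\]
It is a regularized form of Woltjer's functional \cite{Wol}, energy minus magnetic helicity. It is equivalent to the $L^2$ product, because $\curl(1-\Delta)^{-1}$ has norm $\frac12$. This multiplier has order $-1$ and commutes with $\Delta$, so
\begin{equation}\label{star}
\langle\cA w,w\rangle_*\le0,\qquad|\langle\cR w,w\rangle_*|\le C[\cR]\|w\|_*^2 .
\end{equation}
From \eqref{Lform} and $\curl\curl h=-\Delta h$ we obtain
\[
\langle Lw,w\rangle_*=\int(v\times B)\cdot(1-\Delta)^{-1}h\,dx .
\]
Since $B$ tends to zero at infinity, the right side equals $\langle\mathcal Cw,w\rangle_*$ for a compact self-adjoint operator $\mathcal C$. Put $\theta=\gamma_0/4$ and $\mu=\|\mathcal C\|_*$. Choose a $*$-orthogonal projection $\cI$ onto a finite-dimensional subspace of $\mathcal V\times\mathcal V$ with $\|\mathcal C-\cI\mathcal C\cI\|_*\le\theta$. Then
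\begin{equation}\label{nudge}
\langle(L-\mu\cI)w,w\rangle_*\le\theta\|w\|_*^2 .
\end{equation}

Let $V_0(\tau,s)$ and $V(\tau,s)$ be the propagators of the nudged operators $L-\mu\cI$ and $L-\mu\cI+\epsilon\cA+\cR$. By \eqref{star} and \eqref{nudge}, both have $*$-norm at most $e^{2\theta(\tau-s)}$ when $\varrho$ is small. Let $w$ solve \eqref{pert} with $\|w(0)\|_*=1$, and let $w_0(\tau)=e^{\tau L}w(0)$. Then
\begin{equation}\label{recon}
w(\tau)=V(\tau,0)w(0)+\mu\int_0^\tau V(\tau,s)\,\cI w(s)\,ds,
\end{equation}
and the same formula holds for $w_0$ with $V_0$. The integral is the solution of the nudging algorithm that starts from zero and receives the observations $\cI w$.

We compare these two integrals for $0\le s\le\tau\le\tau_0$. First, $\|w(s)\|_2\le C(\tau_0)$, and for $\phi\in\XX\cap H^2$,
\[
\langle w(\tau)-w_0(\tau),\phi\rangle=\int_0^\tau\langle(\epsilon\cA+\cR)w(s),e^{(\tau-s)L^*}\phi\rangle\,ds
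\]
is bounded by $C(\tau_0)\varrho\|\phi\|_{H^2}$. Hence $\|\cI(w-w_0)\|_*\le C(\tau_0)\varrho$. Second,
\[
(V-V_0)(\tau,s)\cI=\int_s^\tau V(\tau,s')(\epsilon\cA+\cR)V_0(s',s)\cI\,ds'
\]
has norm at most $C(\tau_0)\varrho$, because $V_0(s',s)\cI$ maps $\XX$ boundedly into $H^2$. Subtracting the two versions of \eqref{recon} gives
\begin{equation}\label{close}
\|S-e^{\tau_0L}\|_*\le2e^{2\theta\tau_0}+C(\tau_0)\varrho\le3e^{2\theta\tau_0},
\end{equation}
provided that $\varrho$ is small in terms of $\tau_0$.

\subsection{Growth of perturbations}
By \eqref{recon} for $w_0$, the operator $e^L-V_0(1,0)$ is compact. The spectrum of $e^L$ in $\{|z|>e^{2\theta}\}$ thus consists of isolated eigenvalues of finite multiplicity. Let $\Pi$ be the Riesz projection for those of modulus $e^{\gamma_0}$. It is real, nonzero and of finite rank. Choose $2\theta<\gamma_1<\gamma_2<\gamma_3<\gamma_0$ so that the rest of the spectrum lies in $\{|z|<e^{\gamma_1}\}$. For integer $\tau_0$, the spectral radius formula and \eqref{close} give
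\[
\|(S-e^{\tau_0L}\Pi)w\|_2\le Ce^{\gamma_1\tau_0}\|w\|_2,\qquad
\|e^{\tau_0L}\Pi w\|_2\ge ce^{\gamma_3\tau_0}\|\Pi w\|_2,
\]
with $c,C$ independent of $\tau_0$. For large $\tau_0$, this proves (ii) with $\Lambda=e^{\gamma_2\tau_0}$.

To prove (i), note that $(v,h)\mapsto(v,-h)$ conjugates $L$ to $-L$. A pair $w=(v,0)$ therefore satisfies $\|e^{kL}w\|_2=\|e^{-kL}w\|_2$ for all $k$, which is impossible for $w\neq0$ in the range of $\Pi$. Suppose next that $\Pi(0,h)=0$ for all $h$. For $v\in\mathcal V$ we then have $L\Pi(v,0)=\Pi(0,\curl(v\times B))=0$. As $L$ is injective on the range of $\Pi$, we get $\Pi(v,0)=0$. Hence $\Pi=0$, a contradiction.\qed

\section{Proof of Theorem \ref{thmN}}

\noindent We build an explicit reference solution, which depends on a sequence of pulses. We then choose the pulses so that the equation for the difference has a nonzero solution vanishing at $t=0$. The shapes of the pulses come from the next lemma, in which $M=\operatorname{diag}(2,-1,-1)$.

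\begin{lem}\label{shapes}
There exist a finite set $\mathcal Y\subset\mathcal V$ and $\kappa\in(0,\frac12]$ such that:
\begin{itemize}
\item[(a)] if $w=(v,h)$ and $\|(1-\Pi)w\|_2\le\kappa\|w\|_2$, then $|\langle h,MY\rangle|\ge\kappa\|w\|_2$ for some $Y\in\mathcal Y$;
\item[(b)] for each unit vector $e$ there is $Y\in\mathcal Y$ for which $\phi=(0,e\cdot\nabla Y)$ satisfies $\|\phi\|_2\ge\kappa$ and $\|\Pi\phi\|_2\ge2\kappa\|\phi\|_2$.
\end{itemize}
\end{lem}

\begin{proof}
If $h\in\HH$ and $\PP(Mh)=0$, then $\hat h(k)$ is parallel to $M^{-1}k$ and orthogonal to $k$. Since $k\cdot M^{-1}k\ne0$ almost everywhere, $h=0$. By Theorem \ref{thmA}(i), each unit vector $(v,h)$ in the range of $\Pi$ thus has $\langle h,MY\rangle\ne0$ for some $Y\in\mathcal V$. Likewise, the Fourier transform shows that $e\cdot\nabla\mathcal V$ is dense in $\HH$, so $\Pi(0,e\cdot\nabla Y)\ne0$ for some $Y\in\mathcal V$. The unit spheres of the range of $\Pi$ and of $\R^3$ are compact, so finitely many fields $Y$ suffice, with uniform lower bounds. Both claims follow for small $\kappa$.
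\end{proof}

We take $\tau_0,\varrho,\Lambda$ from Theorem \ref{thmA} for this $\kappa$. An exponent $K\ge3$ will be fixed in Proposition \ref{relay}, and a large integer $n_0$ is fixed last. The constants $c,C$ do not depend on $n$, $n_0$, $K$ or the pulses. The symbol $o(\cdot)$ refers to $n\to\infty$ and is uniform in the solutions and the pulses.

\subsection{The reference solution}
Put
\[
\lambda_n=e^{n^2},\quad R_n=e^{-n},\quad \rho_n=\lambda_nR_n,\quad x_n=(1/n,0,0),\quad \beta_n(t)=n^3e^{-\eta\lambda_n^2t},
\]
and write $\phi^{[n]}(x)=\phi(\lambda_n(x-x_n))$. Let $\chi$ be a smooth cutoff, supported in the unit ball and equal to one on the ball of radius $\frac12$. Let $B_n=\curl(\chi(\cdot/\rho_n)B)$. With $s=\eta\lambda_n^2t$, define
\[
\bar b_n(t)=\lambda_n\beta_n(t)\sum_{j=0}^2\frac{s^j}{j!}\big((\Delta+1)^jB_n\big)^{[n]},\qquad
\bar b=\sum_{n\ge n_0}\bar b_n,\qquad b_0=\bar b(0).
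\]
The field $\bar b_n$ is supported in the ball of radius $R_n$ about $x_n$, and these balls are disjoint. By \eqref{Bel}, $\|\bar b_n(0)\|_p\le C_pn^3R_n^{3/p-1}$ for $p<3$. So $b_0$ has the stated properties.

The fields $\curl B_n-B_n=\curl(\nabla[\chi(\cdot/\rho_n)]\times B)$ and $(\Delta+1)^jB_n$, $j\ge1$, are supported in the shell $\rho_n/2\le|y|\le\rho_n$, where $B_n=O(\rho_n^{-1})$. Together with their derivatives they are $O(\rho_n^{-2})$ and $O(\rho_n^{-1-j})$, respectively. Indeed, $(\Delta+1)B=0$, so each application of $\Delta+1$ puts at least one more derivative on the cutoff. For $k=0,1$ it follows that
\begin{equation}\label{bn}
\|\nabla^k\bar b_n\|_\infty\le C\lambda_n^{k+1}\beta_n(1+s^2\rho_n^{-2}),\qquad
\|\nabla^k\bar b_n\|_2\le C\lambda_n^kn^3R_n^{1/2}e^{-s/2}.
\end{equation}
In particular, $\bar b\in C([0,1];\HH)\cap L^2(0,1;\mathbf V)$ and $\|\nabla\bar b(t)\|_2\le Ct^{-1/2}$.

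When the heat operator is applied to $\bar b_n$, the sum telescopes and only the term with $(\Delta+1)^3B_n$ remains. The Lorentz force of $\bar b_n$ equals $(\curl\bar b_n-\lambda_n\bar b_n)\times\bar b_n$. Hence
\begin{equation}\label{resid}
|\partial_t\bar b_n-\eta\Delta\bar b_n|\le\frac{Cn^3}{\lambda_nR_n^4}s^2e^{-s},\qquad
|\curl\bar b_n\times\bar b_n|\le\frac{Cn^6}{R_n^3}e^{-s}.
\end{equation}
Using $e^{-s}\le s^{-1/5}$ and summing over $n$, we get $\|\curl\bar b\times\bar b\|_{L^2\cap L^\infty}\le Ct^{-1/5}$. Define
\[
\bar u(t)=\int_0^te^{\nu(t-t')\Delta}\,\PP(\curl\bar b\times\bar b)(t')\,dt' .
\]
Since $\PP$ is bounded on $L^2$ and $L^{30}$, the heat kernel estimates give, for $t\le1$,
\begin{equation}\label{ubar}
\|\bar u(t)\|_{L^2\cap L^\infty}\le Ct^{3/4},\qquad\|\nabla\bar u(t)\|_{L^2\cap L^\infty}\le Ct^{1/4}.
\end{equation}

Next we specify when the $n$-th field acts as an amplifier. Let $t_n=e^{-n}\lambda_n^{-2}$, and introduce the time variable
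\begin{equation}\label{tau}
\tau=\int_{t_n}^t\lambda_n^2\beta_n\,dt'=\frac{\beta_n(t_n)-\beta_n(t)}\eta .
\end{equation}
Starting from $t_n$, we mark off consecutive \emph{steps} of $\tau$-length $\tau_0$, for as long as $\beta_n\ge1/\varrho$ throughout the step. Let $k_n$ be their number and $s_n$ the end of the last one. For large $n$,
\[
cn^3\le k_n\le Cn^3,\qquad\beta_n(s_n)\le C,\qquad \lambda_n^{-2}\le s_n\le C\lambda_n^{-2}\log n\le\tfrac13t_{n-1}.
\]
We set $T=s_{n_0}$.

Fix $0\le\zeta\in C_c^\infty(0,1)$ with integral one, and let $\delta_n=\lambda_n^{-K}$. For $n>n_0$, a \emph{pulse at level $n$} is a field
\begin{equation}\label{pulse}
Z_n=\sigma_1\delta_n^2\,\zeta\Big(\frac{t-s_n}{\delta_n}\Big)Y_1^{[n]}
+\sigma_2\delta_n^2\,\zeta\Big(\frac{t-s_n}{\delta_n}-1\Big)Y_2^{[n-1]},
\end{equation}
with $\sigma_i\in\{0,1\}$ and $Y_i\in\mathcal Y$. There are finitely many pulses at each level, and they vanish during all the steps.

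For any choice of pulses put $Z=\sum_nZ_n$. The \emph{reference solution} $(\bar u,\bar b+Z)$ solves \eqref{sys} with data $(0,b_0)$ and forces
\begin{align*}
f&=\PP\big[(\bar u\cdot\nabla)\bar u+a|\bar u|^{2\alpha}\bar u-\nabla\cdot(\bar b\otimes Z+Z\otimes\bar b+Z\otimes Z)\big],\\
g&=(\partial_t-\eta\Delta)(\bar b+Z)-\curl\big(\bar u\times(\bar b+Z)\big).
\end{align*}
In $L^2$, the terms containing $Z_n$ are $O(\delta_n)$. By \eqref{resid}, $(\partial_t-\eta\Delta)\bar b$ is a uniformly convergent series whose terms vanish at $t=0$. By \eqref{bn} and \eqref{ubar}, the remaining terms are $O(t^{1/4})$. Hence $f,g\in C([0,T];\HH)$ and $f(0)=g(0)=0$.

\subsection{Energy estimates for the difference}
Let $\EE=\XX\cap H^{7/4}$, which embeds in $L^\infty$, and let $D(u)=a|u|^{2\alpha}u$. The pair $(\bar u+v,\bar b+Z+h)$ solves \eqref{sys} with the same forces if $w=(v,h)$ solves
\begin{equation}\label{diff}
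\partial_tw=\cA w+\cL w+\mathcal G(w),\qquad\cL=\cM_{\bar b+Z}+\mathcal N,
\end{equation}
where
\begin{align*}
\mathcal Nw&=\big(-\PP[(\bar u\cdot\nabla)v+(v\cdot\nabla)\bar u+D'(\bar u)v],\ \curl(\bar u\times h)\big),\\
\mathcal G(w)&=\big(\PP[(h\cdot\nabla)h-(v\cdot\nabla)v-D(\bar u+v)+D(\bar u)+D'(\bar u)v],\ \curl(v\times h)\big).
\end{align*}
By \eqref{ubar}, $[\mathcal N]\le C$. The map $\mathcal G:\EE\to\XX$ is locally Lipschitz. As $D'$ is locally H\"older continuous of order $\alpha'=\min\{2\alpha,1\}$,
\begin{equation}\label{G}
\|\mathcal G(w)\|_2\le C\|w\|_\EE^{1+\alpha'}\qquad\text{for }\|w\|_\EE\le1 .
\end{equation}
By the \emph{linear equation} we mean \eqref{diff} without $\mathcal G$. We denote its propagator by $U(t,t')$, and by $U_0(t,t')$ when $Z=0$. We define $\Pi_n$ by $\Pi_n\phi^{[n]}=(\Pi\phi)^{[n]}$. All time intervals below are intersected with $[0,T]$.

\begin{lem}\label{lin}
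Let $n\ge n_0$.
\begin{itemize}
\item[(a)] The propagator over each step of level $n$ satisfies \eqref{cone1} and \eqref{cone2}, with $\Pi_n$ in place of $\Pi$.
\item[(b)] For $s_{n+1}\le t'<t\le s_{n-1}$ and $G=e^{Cn^3}$,
\begin{align*}
\|U(t,t')\|_{L^2\to L^2}&\le G,&\|U(t,t')\|_{H^{-1}\to L^2}&\le G\lambda_n^C(t-t')^{-1/2},\\
\|U(t,t')\|_{\EE\to\EE}&\le G\lambda_n^C,&\|U(t,t')\|_{L^2\to\EE}&\le G\lambda_n^C(t-t')^{-7/8}.
\end{align*}
One can take $G=C$ if $[t',t]$ lies in $[s_{n+1},t_n]$ or in a single step.
\item[(c)] If $\phi$ is as in Lemma \ref{shapes}{\rm(b)} and $t'\in[s_{n+1},t_n]$, then
\[
\|U_0(t_n,t')\phi^{[n]}-\phi^{[n]}\|_2=o(\lambda_n^{-3/2}).
\]
\end{itemize}
\end{lem}

\begin{proof}
For $j>n$ we have $\lambda_j^2t_n\ge e^{3j-1}$. So \eqref{bn} gives, for $k=0,1$,
\begin{equation}\label{others}
\sum_{j>n}\|\bar b_j(t)\|_{W^{1,\infty}}\le1\quad(t\ge t_n),\qquad
\sum_{j<n}\|\nabla^k\bar b_j\|_\infty\le Cn^3e^{-2n}\lambda_n^{k+1}.
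\end{equation}

(a) In the variables $y=\lambda_n(x-x_n)$ and \eqref{tau}, the linear equation on $[t_n,s_n]$ is \eqref{pert} with $\epsilon=1/\beta_n\le\varrho$. The operator $\cR$ is the sum of $\cM_{\tilde B-B}$, where $\tilde B=\bar b/(\lambda_n\beta_n)$, and of the rescaled $\mathcal N$, whose size $[\,\cdot\,]$ is $O(\lambda_n^{-1})$. By \eqref{Bel}, \eqref{others} and the definition of $\bar b_n$, we have $\|\tilde B-B\|_{W^{1,\infty}_y}=o(1)$. Hence $[\cR]\le\varrho$, and Theorem \ref{thmA} applies.

(b) By \eqref{Mbound} and the energy estimate, the first bound holds with
\[
G=\exp\Big(C\int_{t'}^t(1+\|\nabla\bar b\|_\infty)\Big).
\]
By \eqref{bn} and \eqref{others}, the integral is at most $Cn^3$, and at most $C$ over one step. Over $[s_{n+1},t_n]$ it is at most $C(1+\beta_{n+1}(s_{n+1})+n^3\lambda_n^2t_n)\le C$. Moreover, $[\cL(t)]\le\lambda_n^3$ for $t\ge s_{n+1}$. On intervals of length at most $\lambda_n^{-7}$, Duhamel's formula for $e^{t\cA}$ is thus a contraction, and $U$ inherits the heat bounds $H^{-1}\to L^2$, $L^2\to H^1$ and $H^1\to H^1$. Inserting the last two in Duhamel's formula, with $\|e^{t\cA}\|_{L^2\to\EE}\le Ct^{-7/8}$, gives the bounds into $\EE$ on such intervals. For longer intervals we compose these with the $L^2$ bound.

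(c) Among the fields $\bar b_j$, only $\bar b_n$ meets the support of $\phi^{[n]}$. When $Z=0$ we thus have $\|(\cA+\cL)\phi^{[n]}\|_2\le Cn^3\lambda_n^2\lambda_n^{-3/2}$. The claim follows from Duhamel's formula and (b), since $n^3\lambda_n^2t_n\to0$.
\end{proof}

\subsection{Transfer between consecutive scales}
Put $\Gamma_n=(\frac32\Lambda)^{k_n}$. The ratios $\Gamma_n/\Lambda^{k_n}$ and $(2\Lambda)^{k_n}/\Gamma_n$ are at least $e^{cn^3}$. For large $n$ they exceed any fixed power of $\lambda_{n+1}$.

\begin{prop}\label{relay}
For a suitable $K$ and all large $n_0$, the following holds. Let $n\ge n_0$, and let $w$ solve the linear equation on $[s_{n+1},s_n]$, with any pulse $Z_{n+1}$. Assume that
\begin{equation}\label{gain}
\|w(s_n)\|_\EE\ge\tfrac12\Gamma_n\|w(s_{n+1})\|_\EE>0 .
\end{equation}
Then
\begin{equation}\label{seen}
\|\Pi_nw(s_n)\|_2\ge\lambda_n^{-C}\|w(s_n)\|_\EE .
\end{equation}
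If $n>n_0$, there is moreover a pulse $Z_n$ for which the continuation of $w$ satisfies
\begin{equation}\label{next}
\|w(s_{n-1})\|_\EE\ge4\Gamma_{n-1}\|w(s_n)\|_\EE .
\end{equation}
\end{prop}

\begin{proof}
Write $\lambda=\lambda_n$, $\delta=\delta_n$ and $w_*=(v_*,h_*)=w(s_n)$, and normalize $\|w_*\|_2=1$.

\vskip4pt\noindent{\it The state at time $s_n$.}
Let $t^-$ be the beginning of the last step. By Lemma \ref{lin}(b), $\|w_*\|_\EE\le\lambda^C\|w(t^-)\|_2$ and $\|w(t_n)\|_2\le C\|w(s_{n+1})\|_2$. If every step multiplied the $L^2$ norm by less than $\Lambda$, then \eqref{gain} would fail. So some step multiplies it by at least $\Lambda$. By \eqref{cone1}, $\|(1-\Pi_n)w\|_2\le\kappa\|w\|_2$ at the end of that step. As $\kappa\le\frac12$, \eqref{cone2} applies to the next step, and by induction to all later ones. Consequently $\|w(t^-)\|_2\le1$ and
\begin{equation}\label{state}
\|(1-\Pi_n)w_*\|_2\le\kappa,\qquad\|w_*\|_\EE\le\lambda^C .
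\end{equation}
This proves \eqref{seen}.

\vskip4pt\noindent{\it The choice of the two shapes.}
By Lemma \ref{shapes}(a), there is $Y_1\in\mathcal Y$ with $|\langle h_*,MY_1^{[n]}\rangle|\ge\kappa\lambda^{-3/2}$. Let $\cM_1=\cM_{Y_1^{[n]}}$ and $\Sigma=Y_1^{[n]}\otimes h_*+h_*\otimes Y_1^{[n]}$, so that $\|\Sigma\|_1\le C\lambda^{-3/2}$. Outside the support of $Y_1^{[n]}$ only the pressure contributes to $\cM_1w_*$. There we have
\[
\cM_1w_*=(q,0),\qquad q=\sum_{i,j}\nabla\partial_i\partial_j\Phi*\Sigma_{ij},\qquad\Phi(x)=\frac1{4\pi|x|},
\]
and $q$ is harmonic. Write $x_{n-1}-x_n=(d,0,0)$, where $d=1/(n(n-1))$, and let
\[
q_0=\sum_{i,j}\nabla\partial_i\partial_j\Phi(d,0,0)\int\Sigma_{ij}\,dx .
\]
Since $\partial_1\partial_i\partial_j\Phi(d,0,0)=-3M_{ij}/(4\pi d^4)$, the choice of $Y_1$ gives $|q_0|\ge cd^{-4}\lambda^{-3/2}$. Let $\mathcal O$ be a ball of radius $C/\lambda_{n-1}$ about $x_{n-1}$ containing the supports of all $Y^{[n-1]}$, $Y\in\mathcal Y$. On $\mathcal O$,
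\[
|q-q_0|\le C|q_0|/(d\lambda_{n-1}),\qquad|\nabla q|\le C|q_0|/d .
\]
Take $Y_2$ and $\phi=(0,e\cdot\nabla Y_2)$ from Lemma \ref{shapes}(b) with $e=q_0/|q_0|$, and let $\cM_2=\cM_{Y_2^{[n-1]}}$. Then, in $L^2$,
\begin{equation}\label{M2M1}
\cM_2\cM_1w_*=\big(0,\curl(q\times Y_2^{[n-1]})\big)
=-\lambda_{n-1}|q_0|\big(\phi^{[n-1]}+o(\lambda_{n-1}^{-3/2})\big).
\end{equation}

\vskip4pt\noindent{\it The effect of the first part of the pulse.}
Let $w^{\sigma_1\sigma_2}$ be the four continuations of $w$ given by \eqref{pulse} with these shapes. Denote the two time profiles in \eqref{pulse} by $\zeta_1,\zeta_2$; each has integral $\delta$. On $[s_n,s_n+2\delta]$, Lemma \ref{lin}(b), \eqref{state} and Duhamel's formula give
\begin{equation}\label{short}
\|w^{\sigma_1\sigma_2}\|_\EE\le\lambda^C,\qquad\|w^{\sigma_1\sigma_2}-w_*\|_{H^1}\le\lambda^C\delta^{3/8}.
\end{equation}
The difference $z=w^{11}-w^{01}$ vanishes at $s_n$. It solves the linear equation for the choice $(0,1)$ with the source $\delta^2\zeta_1\cM_1w^{11}$, so $\|z\|_2\le\lambda^C\delta^3$ on this interval. Now write Duhamel's formula for $z$ with respect to $e^{t\cA}$. The term $\cL z$ contributes at most $\lambda^C\delta^{3+1/2}$ in $L^2$. By \eqref{short},
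\[
z(t)=\delta^2\int_{s_n}^t\zeta_1(t')e^{(t-t')\cA}\cM_1w_*\,dt'+O(\lambda^C\delta^{3+3/8})\quad\text{in }L^2 .
\]
The distribution $\cA\cM_1w_*$ has $H^{-2}$ norm at most $\lambda^C$. It is supported in the support of $Y_1^{[n]}$, at distance at least $d/2$ from $\mathcal O$. At that distance, the derivatives of the heat kernel are bounded by powers of $1/d$, uniformly in time. Hence $|(e^{t\cA}-1)\cM_1w_*|\le\lambda^Ct$ on $\mathcal O$. We conclude that
\begin{equation}\label{z}
\|z(t)-\delta^3\cM_1w_*\|_{L^2(\mathcal O)}\le\lambda^C\delta^{3+3/8},\qquad s_n+\delta\le t\le s_n+2\delta .
\end{equation}

\vskip4pt\noindent{\it The joint effect of the two parts.}
Let $y=w^{11}-w^{10}-w^{01}+w^{00}$. It vanishes until time $s_n+\delta$, after which $\zeta_1=0$. Therefore
\[
y(t_{n-1})=\delta^2\int\zeta_2(t')\,U_0(t_{n-1},t')\cM_2z(t')\,dt' .
\]
We insert \eqref{z}. For the main term we use \eqref{M2M1} and Lemma \ref{lin}(b),(c) at level $n-1$. For the remainder we use $\|\cM_2\tilde z\|_{H^{-1}}\le C\|\tilde z\|_{L^2(\mathcal O)}$ and the $H^{-1}\to L^2$ bound, noting that $t_{n-1}-t'\ge\lambda^{-2}$. The result is
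\[
y(t_{n-1})=-\delta^6\lambda_{n-1}|q_0|\big(\phi^{[n-1]}+o(\lambda_{n-1}^{-3/2})\big)+O(\lambda^{C}\delta^{6+3/8})\quad\text{in }L^2 .
\]
The first term has norm at least $c\delta^6\lambda^{-2}$, and $C$ does not depend on $K$. We fix $K$ so that $3K/8>C+2$. For large $n$, Lemma \ref{shapes}(b) then gives
\[
\|\Pi_{n-1}y(t_{n-1})\|_2\ge\kappa\|y(t_{n-1})\|_2,\qquad\|y(t_{n-1})\|_2\ge c\lambda^{-6K-2}.
\]

On $[t_{n-1},s_{n-1}]$ the four solutions satisfy the same linear equation, and so does $y$. Applying \eqref{cone2} and \eqref{cone1} at each step, we obtain
\[
\|y(s_{n-1})\|_2\ge c\lambda^{-6K-2}(2\Lambda)^{k_{n-1}}\ge16\,\Gamma_{n-1}\|w_*\|_\EE
\]
for large $n$. Hence one of the four solutions satisfies \eqref{next}.
\end{proof}

\subsection{The nonlinear problem}
Fix $n_1$, independent of $n_0$, such that $k_n$ is defined for $n\ge n_1$. Let $\omega_{n_1}=1$ and $\omega_{n+1}=\omega_n/\Gamma_n$. If $n_0$ is large, then $\omega_n\le e^{-cn^4}$ for all $n\ge n_0$.

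Equation \eqref{diff} is locally well posed in $\EE$ from any positive time. Suppose that $\|w(s_{n+1})\|_\EE\le\omega_{n+1}$, and let $\tilde w$ solve the linear equation with the same value at $s_{n+1}$ and the same pulses. Then
\[
w(t)-\tilde w(t)=\int_{s_{n+1}}^tU(t,t')\,\mathcal G(w(t'))\,dt' .
\]
For every $C$ we have $e^{Cn^3}\omega_{n+1}^{\alpha'}\to0$. So Lemma \ref{lin}(b), \eqref{G} and a continuity argument show that $w$ exists on $[s_{n+1},s_{n-1}]$, and that on this interval
\begin{equation}\label{nl}
\|w\|_\EE\le e^{Cn^3}\omega_{n+1},\qquad\|w-\tilde w\|_\EE\le\omega_{n+1}.
\end{equation}

\begin{prop}\label{finite}
There is $c_*>0$ with the following property. For each $N>n_0$ there are pulses $Z_{n_0+1},\dots,Z_N$ and a solution $w_N$ of \eqref{diff} on $[s_{N+1},T]$, with $Z_{N+1}=0$, such that
\[
\|w_N(s_n)\|_\EE\le\omega_n\quad(n_0\le n\le N+1),\qquad\|\Pi_{n_0}w_N(T)\|_2\ge c_* .
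\]
\end{prop}

\begin{proof}
Take any $\phi$ as in Lemma \ref{shapes}(b). For $m\ge0$ and a choice of pulses $\mathbf Z=(Z_{n_0+1},\dots,Z_N)$, let $w^{m,\mathbf Z}$ solve \eqref{diff} with the value $m\phi^{[N]}$ at time $s_{N+1}$. When all these finitely many solutions exist up to $T$, put
\[
\Theta(m)=\max_{\mathbf Z}\ \max_{n_0\le n\le N+1}\ \omega_n^{-1}\|w^{m,\mathbf Z}(s_n)\|_\EE .
\]
The function $\Theta$ is continuous on its domain, which is open in $[0,\infty)$, and $\Theta(0)=0$. Let $[0,m_*)$ be the largest interval on which it is defined and less than one. The term $n=N+1$ shows that $m_*<\infty$. Using \eqref{nl} and continuous dependence on one level after another, we see that $\Theta(m_*)$ is defined. Hence $\Theta(m_*)=1$. Let the maximum be attained at $(\mathbf Z,n)$, and write $w=w^{m_*,\mathbf Z}$. We claim that $n=n_0$.

Suppose that $n=N+1$. By Lemma \ref{lin}(c), \eqref{cone2} applies to the linear solution at time $t_N$, and hence at every step of level $N$. Its $\EE$ norm thus grows by at least $\lambda_N^{-C}(2\Lambda)^{k_N}\ge4\Gamma_N$ between $s_{N+1}$ and $s_N$. By \eqref{nl}, $\|w(s_N)\|_\EE\ge4\omega_N-\omega_{N+1}>\omega_N$. This contradicts $\Theta(m_*)=1$.

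So $n\le N$. Let $\tilde w$ be the linear solution that starts from $w(s_{n+1})$. By \eqref{nl},
\[
\|\tilde w(s_n)\|_\EE\ge\omega_n-\omega_{n+1}\ge\tfrac12\omega_n\ge\tfrac12\Gamma_n\|\tilde w(s_{n+1})\|_\EE ,
\]
so Proposition \ref{relay} applies to $\tilde w$. If $n>n_0$, we replace $Z_n$ by the pulse that it provides. This does not change $w$ before $s_n$. By \eqref{next} and \eqref{nl}, the new nonlinear solution has norm at least $2\omega_{n-1}-\omega_{n+1}>\omega_{n-1}$ at time $s_{n-1}$. This again contradicts $\Theta(m_*)=1$.

Thus $n=n_0$. By \eqref{seen} and \eqref{nl},
\[
\|\Pi_{n_0}w(T)\|_2\ge\big(\tfrac12\lambda_{n_0}^{-C}-C\,\Gamma_{n_0}^{-1}\big)\omega_{n_0}=:c_* .
\]
This number is positive for large $n_0$ and does not depend on $N$. We take $w_N=w$.
\end{proof}

\subsection{Passage to the limit}
There are finitely many pulses at each level. By a diagonal argument we may therefore pass to a subsequence in $N$ along which each $Z_n$ is eventually constant. The limiting pulses determine $Z$, the reference solution and the forces $f,g$.

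By Proposition \ref{finite} and \eqref{nl}, for $n_0\le n\le N$,
\begin{equation}\label{flat}
\|w_N(t)\|_\EE\le e^{Cn^3-cn^4},\qquad s_{n+1}\le t\le s_n .
\end{equation}
On each interval $[s_n,T]$ the equation bounds $\partial_tw_N$ in $L^\infty_tH^{-1}$. By the theorems of Rellich and Arzel\`a--Ascoli, a further subsequence converges to some $w=(v,h)$ in $C([s_n,T];L^2_{\rm loc})$ for every $n$, and weakly in $\EE$ at each time. The $w_N$ are uniformly bounded in $L^\infty$, so we can pass to the limit in \eqref{diff} tested with fields in $\mathcal V$. The limit solves \eqref{diff} on $(0,T]$ and satisfies \eqref{flat}. Thus $w\in L^\infty(0,T;\EE)\cap C([0,T];\XX)$ and $w(0)=0$. Since $\Pi_{n_0}$ has finite rank, weak convergence gives $\|\Pi_{n_0}w(T)\|_2\ge c_*$. In particular, $w\ne0$.

It follows that
\[
(\bar u,\ \bar b+Z)\qquad\text{and}\qquad(\bar u+v,\ \bar b+Z+h)
\]
are distinct weak solutions of \eqref{sys} with the data $(0,b_0)$ and the forces $f,g$. By \eqref{bn}, \eqref{ubar} and \eqref{flat}, they have the regularity stated in the theorem. On each interval $[t',T]$ with $t'>0$ they are bounded, and so they satisfy the energy equality there. They are continuous in $\HH$ at $t=0$, so we may let $t'\to0$. This completes the proof of Theorem \ref{thmN}.\qed

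\end{document}
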